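\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\mathcal I}
\newcommand{\LL}{{\rm L}}
\newcommand{\Op}{{\rm Op_L}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\CL}{C^\infty_{\rm L}(\overline\Omega)}
\newcommand{\HL}[1]{\mathcal H^{#1}_{\rm L}}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title[Sharp $L^2$-estimates in nonharmonic analysis]
{Sharp $L^2$-estimates in the nonharmonic analysis of boundary value problems}
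\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with all endpoints, the orders and the H\"older exponents for which pseudo-differential operators of type $(\rho,\delta)$ in the calculus of Ruzhansky and Tokmagambetov are bounded on $L^2$ for every regular model operator. The model operator need not be self-adjoint, and its eigenfunctions may have zeros. The answer differs from the Euclidean one. For $0<\rho=\delta<1$ the Calder\'on--Vaillancourt theorem fails, even for a Riesz basis of zero-free eigenfunctions of the periodic Laplacian, and so do the theorems on compositions and adjoints. We prove that the Calder\'on--Vaillancourt theorem does hold when the differences are applied before the derivatives. For symbols with no regularity in the frequency variable we give an optimal condition that is valid for every Riesz basis.
\end{abstract}

\maketitle
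\tableofcontents

\section{Introduction}

In this paper we ask which symbols give bounded operators on $L^2$ in the nonharmonic analysis of boundary value problems. This analysis, due to Ruzhansky and Tokmagambetov \cite{RT16}, starts from a model operator $\LL$ in a domain $\Omega\subset\R^n$ whose eigenfunctions $u_\xi$, $\xi\in\ind$, form a Riesz basis. With $v_\xi$ denoting the biorthogonal system, a symbol $a$ is quantized by
\begin{equation}\label{EQ:op}
\Op(a)f(x)=\sum_{\xi\in\ind}u_\xi(x)\,a(x,\xi)\,\widehat f(\xi),
\qquad \widehat f(\xi)=(f,v_\xi)_{L^2}.
\end{equation}
The classes $S^\mu_{\rho,\delta}(\overline\Omega\times\ind)$ are defined by difference operators $\Delta_{(x)}$, which replace the derivatives in $\xi$ and depend on the point $x$.

The Sobolev bounds and the a-priori estimates of \cite{RT16} rest on the $L^2$-theorem \cite[Theorem 14.1]{RT16}: the operator $\Op(a)$ is bounded if the functions $a(\cdot,\xi)$ are uniformly bounded in $C^k$ for an integer $k>n/2$. This covers the type $\delta=0$. The calculus was extended to eigenfunctions with zeros and to abstract operators $\LL$ in \cite{RT17}. Cardona, Kumar, Ruzhansky and Tokmagambetov studied $L^p$-$L^q$ bounds in \cite{CKRT1}, and in \cite{CKRT2} they derived from a functional calculus the $L^2$-boundedness for $S^0_{\rho,\delta}(\overline\Omega\times\ind)$ with $\delta<\rho$. The latter is the closest earlier result known to us. For symbols depending only on $x$ and on the spectral parameter of a self-adjoint operator, see Bernicot and Frey \cite{BF} and Bagchi and Garg \cite{BG}.

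On $\R^n$ the picture is complete. For $\delta<1$, all operators with symbols in $S^\mu_{\rho,\delta}$ are bounded exactly when $\mu\le\min\{0,n(\rho-\delta)/2\}$, by the work of Calder\'on and Vaillancourt \cite{CV}, H\"ormander \cite{Hor} and Hounie \cite{Hou}. For $\delta=1$ the inequality has to be strict, see Ching \cite{Ching} and Rodino \cite{Rod}. Symbols of limited smoothness were treated by Coifman and Meyer \cite{CM} and Marschall \cite{Mar}, among others.

\smallskip
We obtain the corresponding picture for \eqref{EQ:op}. Consider symbols of order $\mu\in\R$, of type $(\rho,\delta)\in[0,1]^2$, and of H\"older regularity $\tau>0$ in $x$. Put
\begin{equation}\label{EQ:crit}
\mu_*=\mu_*(\rho):=(1-\delta)\min\Big\{\tau,\frac n2\Big\}-(1-\rho)\frac n2 .
\end{equation}
Our main result, Theorem \ref{TH:main}, says that all these symbols give bounded operators, for all $\LL$ that are regular in the sense of Definition \ref{DEF:reg}, if and only if
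\begin{equation}\label{EQ:range}
\begin{aligned}
&\text{either}&&\mu\le0\ \text{ and }\ \mu<\mu_*,\\
&\text{or}&&\mu=\mu_*,\quad \rho=0,\quad \delta<1,\quad \tau>n/2 .
\end{aligned}
\end{equation}
The same holds for the classes of \cite{RT16}, with $\tau=\infty$. The theorem of \cite{RT16} corresponds to $\mu=\rho=\delta=0$, $\tau=k$, and that of \cite{CKRT2} to $\mu=0$, $\delta<\rho$, $\tau=\infty$. For order zero and type $(1,0)$, any $\tau>0$ now suffices.

In particular, the Calder\'on--Vaillancourt theorem is false for the class $S^0_{\rho,\rho}(\overline\Omega\times\ind)$, $0<\rho<1$. The reason is that $\Delta_{(x)}$ and $\partial_x$ do not commute. The classes of \cite{RT16} control $\Delta^\alpha_{(x)}\partial_x^\beta a$. We show that if one controls $\partial_x^\beta\Delta^\alpha_{(x)}a$ instead, then the whole Euclidean range is recovered, and $[n/2]+1$ derivatives and differences are enough.

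The proofs do not use the symbolic calculus. They adapt two Euclidean ideas, the localisation to cubes of \cite{CM} and the smoothing of symbols as in \cite{Mar}. Multiplications by functions that respect the boundary conditions take the place of translations in $\xi$.

\smallskip
We now describe the setting. As in \cite{RT17,CKRT2}, the operator $\LL$ is not required to be differential.

\begin{assump}\label{AS:basic}
The set $\Omega\subset\R^n$ is a bounded Lipschitz domain. The operator $\LL$, of order $m\in\mathbb N$, has a Riesz basis of eigenfunctions in $L^2(\Omega)$, $\LL u_\xi=\lambda_\xi u_\xi$. The weight $\jx:=(1+|\lambda_\xi|^2)^{1/(2m)}$ satisfies $\sum_\xi\jx^{-s_0}<\infty$ for some $s_0$.
\end{assump}

We use the Sobolev norms $\|f\|_{\HL s}:=\|\jx^s\widehat f\,\|_{\ell^2}$ and the test space $\CL=\bigcap_s\HL s$. The spaces for $\LL^*$ are defined in the same way from $\widehat f_*(\xi)=(f,u_\xi)_{L^2}$. Then
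\begin{equation}\label{EQ:pars}
\|f\|_{L^2}\asymp\|\widehat f\,\|_{\ell^2},\qquad
(f,g)_{L^2}=\sum_\xi\widehat f(\xi)\overline{\widehat g_*(\xi)}.
\end{equation}
The difference operators are built from fixed functions $q_j(x,y)$, $1\le j\le l$, which vanish on the diagonal. In \cite{RT16} they are required to be nondegenerate in $\Omega$ and to multiply $\CL$ into itself. The first two conditions below are quantitative forms of these requirements.

\begin{defn}\label{DEF:reg}
We call $\LL$, together with the $q_j$, \emph{regular} if there is a smooth map $\Phi:\R^n\to\R^d$, which is an immersion at every point of $\overline\Omega$, such that the following hold.
\begin{itemize}
\item[(R1)] We have $q_j(x,y)=Q_j(\Phi(x),\Phi(y))$ with $Q_j\in C_c^\infty(\R^{2d})$, and
$\sum_j|q_j(x,y)|\ge c|\Phi(x)-\Phi(y)|$ on $\Omega\times\Omega$ for some $c>0$.
\item[(R2)] The operators $U_tf:=e^{it\cdot\Phi}f$, $t\in\R^d$, satisfy
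$$\|U_tf\|_{\HL s}\le C_s\big(\|f\|_{\HL s}+|t|^s\|f\|_{L^2}\big),\qquad s\ge0,$$
and the same is true for $\LL^*$.
\item[(R3)] We have $\sum_{\jx\le R}|u_\xi(x)|^2\le CR^n$ for $x\in\Omega$ and $R\ge1$.
\end{itemize}
\end{defn}

These conditions are not assumed in \cite{RT16} or \cite{CKRT2}. For elliptic problems, (R2) and (R3) follow as soon as $\Phi$ preserves the test spaces, and (R3) is needed only for $\tau\le n/2$. Our direct sharpening of \cite[Theorem 14.1]{RT16}, Theorem \ref{TH:dini}, uses none of them. In the counterexamples on the critical line $\mu=n(\rho-\delta)/2$, $0<\rho\le\delta<1$, the operator $\LL$ is the Laplacian if $\rho=\delta$ and $n\ge5$. In the other cases it is an elliptic pseudo-differential operator, and we do not know whether it can be chosen differential.

\medskip
The remaining sections have the following content.
\begin{itemize}
\item Section \ref{SEC:ex}: we verify regularity for elliptic problems.
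\item Section \ref{SEC:sym}: we recall the difference operators and introduce the symbol classes.
\item Section \ref{SEC:loc}: we localise Sobolev norms to small cubes.
\item Section \ref{SEC:dec}: we decompose and estimate operators at a fixed frequency.
\item Section \ref{SEC:L2}: we prove the boundedness theorems in $L^2$ and in Sobolev spaces.
\item Section \ref{SEC:counter}: we construct the counterexamples on the critical line. They also show that the theorems of \cite{RT16} on adjoints and compositions do not extend to $\rho=\delta$.
\item Section \ref{SEC:sharp}: we show that \eqref{EQ:range} and the condition of Theorem \ref{TH:dini} are necessary.
\end{itemize}

\section{Examples of regular operators $\LL$}\label{SEC:ex}

In this section we show that (R2) and (R3) follow from the usual coercive estimates.

\begin{prop}\label{PR:ell}
Let $\Phi:\R^n\to\R^d$ be smooth. Suppose that for $\LL_0=\LL$ and $\LL_0=\LL^*$ the space $C^\infty_{\LL_0}(\overline\Omega)$ is preserved by multiplication by the components of $\Phi$, and that the norms of $\mathcal H^{km}_{\LL_0}$ and $H^{km}(\Omega)$ are equivalent on it for every $k\in\mathbb N$. Then {\rm(R2)} and {\rm(R3)} hold.
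\end{prop}

\begin{proof}
The space $C^\infty_{\LL_0}(\overline\Omega)$ is complete, hence closed in $C^\infty(\overline\Omega)$. The exponential series then shows that $U_t$ preserves it. For $s=km$, the Leibniz rule and the interpolation inequalities give
$$\|U_tf\|_{H^s}\lesssim\sum_{j\le s}(1+|t|)^{s-j}\|f\|_{H^j}\lesssim\|f\|_{H^s}+|t|^s\|f\|_{L^2}.$$
Interpolating between the $\ell^2$-spaces with weights $(\jx+|t|)^s$, we get (R2) for all $s\ge0$. If $\widehat f$ is supported in $\jx\le R$ and $s=km>n/2$, then
$$|f(x)|\lesssim\|f\|_{L^2}^{1-n/(2s)}\|f\|_{H^s}^{n/(2s)}\lesssim R^{n/2}\|\widehat f\,\|_{\ell^2}.$$
The choice $\widehat f(\xi)=\overline{u_\xi(x)}$ for $\jx\le R$ yields (R3).
\end{proof}

\begin{example}\label{EX:torus}
Let $\Omega=(0,1)^n$ and
\begin{equation}\label{EQ:torus}
\Phi(x)=(\cos2\pi x_j,\sin2\pi x_j)_{j=1}^n,\qquad q_j(x,y)=e^{2\pi i(y_j-x_j)}-1 .
\end{equation}
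Then (R1) holds. Let $\LL$ be an elliptic differential operator with smooth periodic coefficients, acting on functions which are multiplied by a constant $\varkappa_j\in\mathbb C\setminus\{0\}$ when $x_j$ increases by $1$. If its eigenfunctions form a Riesz basis, then $\LL$ is regular by Proposition \ref{PR:ell}, whichever such basis is chosen. This includes all self-adjoint problems of this kind, as well as the non-self-adjoint Examples 2.1 and 2.5 of \cite{RT16}.
\end{example}

\begin{example}
For the periodic heat operator $\partial_1-\partial_2^2$ on $(0,1)^2$, the norm of $\HL{2k}$ is equivalent to $\|f\|_{L^2}+\|\partial_1^kf\|_{L^2}+\|\partial_2^{2k}f\|_{L^2}$. With \eqref{EQ:torus}, the Leibniz rule in each variable gives (R2). So our results with $\tau>n/2$ apply to this non-elliptic operator as well.
\end{example}

\section{Difference operators and symbol classes}\label{SEC:sym}

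Here we introduce the symbols for which the estimates will be proved. We assume that $\LL$ is regular. By (R2) and Fourier inversion, multiplication by $\phi(\Phi)$ is continuous on $\CL$ for every $\phi\in C^\infty(\R^d)$, and it depends continuously on $\phi$.

Let $|a(x,\xi)|\le C\jx^\mu$ and $A=\Op(a)$. For $W\in C^\infty(\R^{2d})$ and $f\in\CL$ put
$$A^Wf(x):=\sum_{\eta\in\ind}u_\eta(x)\,a(x,\eta)\,\big(W(\Phi(x),\Phi(\cdot))f,\,v_\eta\big)_{L^2}.$$
Thus the kernel of $A$ is multiplied by $W(\Phi(x),\Phi(y))$. The inner products decay rapidly in $\eta$, uniformly in $x$. So the series converges in $L^2$, and $A^Wf\in L^2$ depends continuously on $W$ and $f$. We have $A^1=A$ and
\begin{equation}\label{EQ:tensor}
A^{\phi(z)W(z,z')\psi(z')}=\phi(\Phi)\,A^W\,\psi(\Phi).
\end{equation}
In this notation the difference operators of \cite[Section 10]{RT16} are given by
\begin{equation}\label{EQ:diff}
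u_\xi(x)\,\Delta^\alpha_{(x)}a(x,\xi)=A^{Q^\alpha}u_\xi(x),\qquad \alpha\in\mathbb N_0^l .
\end{equation}
The right-hand side makes sense also when $u_\xi$ has zeros, and we then use it as the definition of the left-hand side.

In \cite{RT16} the eigenfunctions form a WZ-system, which means that they have no zeros and $|u_\xi|,|v_\xi|\ge c\jx^{-N}$ for some $N$. The class $S^\mu_{\rho,\delta}(\overline\Omega\times\ind)$ is defined there by
\begin{equation}\label{EQ:RTclass}
|\Delta^\alpha_{(x)}D_x^{(\beta)}a(x,\xi)|\le C_{\alpha\beta}\jx^{\mu-\rho|\alpha|+\delta|\beta|}\quad\text{for all }\alpha,\beta,
\end{equation}
where the $D_x^{(\beta)}$ are the differential operators that appear in the Taylor expansion in powers of $q$. By \cite[Proposition 10.1]{RT16} and (R1), each $\partial_x^\beta$ is a combination of the $D_x^{(\beta')}$, $|\beta'|\le|\beta|$, with bounded coefficients. For the family \eqref{EQ:torus} the $D_x^{(\beta)}$ have constant coefficients, and one may write $\partial_x^\beta$ in \eqref{EQ:RTclass}.

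We need much less than \eqref{EQ:RTclass}. Below $C^\tau$ is the H\"older space, understood as $W^{\tau,\infty}$ when $\tau$ is an integer.

\begin{defn}[Symbol class $\Sigma^{\mu,\tau}_{\rho,\delta}$]
We write $a\in\Sigma^{\mu,\tau}_{\rho,\delta}$ if
\begin{equation}\label{EQ:H1}
\|a(\cdot,\xi)\|_{L^\infty}\le C\jx^\mu,\qquad \|a(\cdot,\xi)\|_{C^\tau}\le C\jx^{\mu+\delta\tau},
\end{equation}
and if, in the case $\rho>0$, there is $\kappa\in\R$ such that
\begin{equation}\label{EQ:H2}
\|u_\xi\,\Delta^\alpha_{(x)}a(\cdot,\xi)\|_{L^2(\Omega)}\le C_\alpha\jx^{\kappa-\rho|\alpha|}\quad\text{for all }\alpha .
\end{equation}
\end{defn}

No mixed derivatives appear here, and $S^\mu_{\rho,\delta}(\overline\Omega\times\ind)\subset\Sigma^{\mu,\tau}_{\rho,\delta}$ for every $\tau>0$.

Since $\Phi$ is an immersion, there are a finite measurable partition $\Omega=\bigcup_i\Omega_i$ and maps $\pi_i\in C_c^\infty(\R^d;\R^n)$ with $\pi_i(\Phi(x))=x$ on $\Omega_i$. In particular, $\Phi$ is bi-Lipschitz on each $\Omega_i$. If $a$ satisfies \eqref{EQ:H1}, we extend $a(\cdot,\xi)$ to $\R^n$ by Stein's operator \cite[Chapter VI]{Stein} and compose it with $\pi_i$. This gives
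\begin{equation}\label{EQ:lift}
a(x,\xi)=\sum_i1_{\Omega_i}(x)\,b^i(\Phi(x),\xi),
\end{equation}
where each $b^i$ satisfies \eqref{EQ:H1} on $\R^d$. For a function $b$ on $\R^d\times\ind$, we write $\Op(b)$ for the operator with symbol $b(\Phi(x),\xi)$.

\section{Localisation in the Sobolev spaces $\HL s$}\label{SEC:loc}

In this section we show that cutting a function of frequency $R$ into pieces of size at least $R^{-\gamma}$, $\gamma<1$, essentially preserves its frequency. From now on, implicit constants do not depend on $R$ or on the scales $h,r$.

Fix $0<\gamma<1$. For $R\ge1$ and $s\ge0$ we equip $\HL s$ with the Hilbert norm
$$\|f\|_{R,s}:=\|w_R^s\widehat f\,\|_{\ell^2},\qquad
w_R(\xi):=\frac{\jx+R^\gamma}{R}+\frac{R}{\jx+R^\gamma}.$$
We have $w_R(\xi)\le4$ for $R\le\jx<2R$. Since $\jx+R^\gamma\le2\jx^{1-\gamma}R^\gamma$ for $\jx\le R$, we also have
\begin{equation}\label{EQ:w}
w_R(\xi)\ge\max\Big\{1,\ \frac{\jx}R,\ \frac12\Big(\frac R{\jx}\Big)^{1-\gamma}\Big\}.
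\end{equation}
So every real power of $\jx/R$ is bounded by a constant times a power of $w_R$. By (R2), the norm of $U_t$ for the weight $(\jx+R^\gamma)^s$ is $O((1+R^{-\gamma}|t|)^s)$, both for $\LL$ and for $\LL^*$. By the duality \eqref{EQ:pars}, the same bound holds for the weight $(\jx+R^\gamma)^{-s}$. We call a scale $h\in(0,1]$ \emph{admissible} if $s=0$ or $h\ge R^{-\gamma}$. For such $h$ we conclude that
\begin{equation}\label{EQ:U}
\|U_tf\|_{R,s}\lesssim(1+h|t|)^s\|f\|_{R,s}.
\end{equation}

Let $\KK_h$ be the finite set of $k\in\Z^d$ for which the cube $h(k+[-2,2]^d)$ meets $\Phi(\Omega)$. As $\Phi$ is bi-Lipschitz on each $\Omega_i$, the preimage in $\Omega$ of such a cube has measure $O(h^n)$, and
\begin{equation}\label{EQ:count}
\#\{k\in\KK_h:|k-z|\le T\}\lesssim T^n,\qquad z\in\R^d,\ T\ge1 .
\end{equation}
By \emph{bumps of scale $h$} we mean functions $\phi_k=\phi^k(\Phi/h-k)$, $k\in\KK_h$, where the $\phi^k$ are supported in $[-2,2]^d$ and lie in a fixed bounded subset of $C^\infty$. We fix a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\chi(z-k)^2=1$, and put $\chi_k=\chi(\Phi/h-k)$.

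\begin{lemma}[Localisation]\label{LEM:loc}
If $h$ is admissible and the $\phi_k$ are bumps of scale $h$, then for $f,g_k\in\HL s$ we have
$$\sum_k\|\chi_kf\|_{R,s}^2\lesssim\|f\|_{R,s}^2,\qquad
\Big\|\sum_k\phi_kg_k\Big\|_{R,s}^2\lesssim\sum_k\|g_k\|_{R,s}^2 .$$
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^d)$, $\psi_k=\psi(\Phi/h-k)$ and $\vartheta\in[0,1]^d$. By the Poisson formula,
$$\Psi_\vartheta:=\sum_{k\in\Z^d}e^{2\pi i\vartheta\cdot k}\psi_k=\sum_{\nu\in\Z^d}c_\nu(\vartheta)\,U_{2\pi(\vartheta+\nu)/h},$$
where $c_\nu(\vartheta)=\int e^{-2\pi i(\vartheta+\nu)\cdot z}\psi(z)\,dz$ decays rapidly in $\nu$. By \eqref{EQ:U}, the operators $\Psi_\vartheta$ are uniformly bounded for $\|\cdot\|_{R,s}$. For $\psi=\chi$, Parseval's identity in $\vartheta$ gives
$\sum_k\|\chi_kf\|^2_{R,s}=\int\|\Psi_\vartheta f\|^2_{R,s}\,d\vartheta$, and the first inequality follows.

For the second one take $\psi=1$ on $[-2,2]^d$. Then
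$$\sum_k\phi_kg_k=\int_{[0,1]^d}\Psi_\vartheta\Big(\sum_ke^{-2\pi i\vartheta\cdot k}\phi_kg_k\Big)d\vartheta .$$
By the Cauchy--Schwarz inequality and Parseval's identity, the square of its norm is $\lesssim\sum_k\|\phi_kg_k\|^2_{R,s}$. Finally, multiplication by a single bump is uniformly bounded, by Fourier inversion and \eqref{EQ:U}.
\end{proof}

\begin{lemma}[Local estimate]\label{LEM:local}
Let $s\in\mathbb N_0$, $\sigma\ge0$ and $0<r\le h\le1$, with $r$ admissible. Suppose that
$|(r\partial_z)^\beta b(z,\xi)|\le w_R(\xi)^\sigma$ on $\R^d\times\ind$ for $|\beta|\le d+s+1$. Then for bumps $\phi_k$ of scale $h$ and $g_k\in\CL$ we have
$$\Big\|\sum_k\phi_k\Op(b)g_k\Big\|_{R,s}^2\lesssim\Big(\frac hr\Big)^{n}\sum_k\|g_k\|_{R,s+\sigma}^2 .$$
\end{lemma}

\begin{proof}
For $k'\in\KK_r$ put $c_{kk'}(z,\xi)=\chi(z/r-k')\phi^k(z/h-k)b(z,\xi)$. Then
$$c_{kk'}(z,\xi)=\int e^{it\cdot z}\widetilde c(t,\xi)\,dt,\qquad
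|\widetilde c(t,\xi)|\lesssim r^d(1+r|t|)^{-d-s-1}w_R(\xi)^\sigma .$$
Thus $\Op(c_{kk'})$ is the integral of $U_t$ composed with the $\LL$-Fourier multiplier $\widetilde c(t,\cdot)$. By \eqref{EQ:U}, $\|\Op(c_{kk'})g\|_{R,s}\lesssim\|g\|_{R,s+\sigma}$. Now write
$$\sum_k\phi_k\Op(b)g_k=\sum_{k'\in\KK_r}\chi(\Phi/r-k')\sum_k\Op(c_{kk'})g_k .$$
For each $k'$ there are $O(1)$ indices $k$ with $c_{kk'}\ne0$. For each $k$ there are $O((h/r)^n)$ such $k'$, by \eqref{EQ:count}. Lemma \ref{LEM:loc} at the scale $r$ completes the proof.
\end{proof}

For $s=\sigma=0$, these two proofs use only \eqref{EQ:count} and the Riesz basis property, because $U_t$ is unitary on $L^2$.

\section{Operators at a fixed frequency}\label{SEC:dec}

We first express an operator through localised pieces of itself and of its differences.

\begin{lemma}[Decomposition]\label{LEM:dec}
Let $N>n/2$ be an integer, $R^{-\gamma}\le h\le1$, and $A=\Op(a)$ with $|a(x,\xi)|\le C\jx^\mu$. Put $T_0=A$ and $T_j=h^{-N}A^{Q_j^N}$ for $1\le j\le l$. Then for every $f\in\CL$ there are $f_{j\nu k}\in\CL$ such that
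\begin{equation}\label{EQ:dec}
Af=\sum_{j=0}^l\sum_{\nu\in\Z^d}U_{\nu/h}\sum_{k\in\KK_h}\chi_kT_jf_{j\nu k},
\end{equation}
and, for all $s,M\ge0$,
\begin{equation}\label{EQ:dec2}
\sum_k\|f_{j\nu k}\|_{R,s}^2\le C_{s,M}(1+|\nu|)^{-2M}\|f\|_{R,s}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=(G_0,\dots,G_l)=(1,Q_1/h,\dots,Q_l/h)$ and
$$W_j:=\frac{\overline{G_j}^{\,N}}{\sum_{i=0}^l|G_i|^{2N}},\qquad\text{so that}\qquad\sum_{j=0}^lG_j^NW_j=1 .$$
Let $k,k'\in\KK_h$. On the support of $\chi(z/h-k)\chi(z'/h-k')$, both $z$ and $z'$ lie within $O(h)$ of $\Phi(\Omega)$. So (R1) gives $|G|\ge c'|k-k'|-C$ there. As $|G|\ge1$, we get $|G|\gtrsim1+|k-k'|$. The function $W_j$ is smooth and homogeneous of degree $-N$ in $G\neq0$, and $(h\partial)^\beta G=O(1)$ for $\beta\ne0$. Hence on this support
$$|(h\partial_{z,z'})^\beta W_j|\le C_\beta(1+|k-k'|)^{-N}.$$
We expand in a Fourier series in $z$ on the cube $h(k+[-\pi,\pi]^d)$:
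$$\chi(z/h-k)\,W_j(z,z')\,\chi(z'/h-k')=\sum_\nu e^{i\nu\cdot z/h}\psi_{j\nu kk'}(z').$$
For every $M$, integration by parts shows that $\psi_{j\nu kk'}(\Phi)$ is equal to $(1+|\nu|)^{-M}(1+|k-k'|)^{-N}$ times a bump of scale $h$ with index $k'$. On $\Phi(\Omega)\times\Phi(\Omega)$ we obtain
$$1=\sum_{j,\nu}\ \sum_{k,k'\in\KK_h}e^{i\nu\cdot z/h}\chi(z/h-k)\,G_j^N(z,z')\,\psi_{j\nu kk'}(z')\chi(z'/h-k'),$$
and the series converges in $C^\infty(\R^{2d})$. By \eqref{EQ:tensor} this gives \eqref{EQ:dec}, with
$f_{j\nu k}=\sum_{k'}\psi_{j\nu kk'}(\Phi)\chi_{k'}f$. By the second inequality of Lemma \ref{LEM:loc},
$$\|f_{j\nu k}\|^2_{R,s}\lesssim(1+|\nu|)^{-2M}\sum_{k'}(1+|k-k'|)^{-2N}\|\chi_{k'}f\|^2_{R,s}.$$
We sum over $k\in\KK_h$, using \eqref{EQ:count} and $2N>n$. The first inequality of Lemma \ref{LEM:loc} then gives \eqref{EQ:dec2}.
\end{proof}

Next we split the inner sums in \eqref{EQ:dec} into a part which stays at the frequency $R$ and a part which is small.

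\begin{lemma}[Splitting]\label{LEM:split}
Let $b$ satisfy \eqref{EQ:H1} on $\R^d$ with $\mu\le0$. Let $0\le\rho'<1$ and $\mu'=\mu_*(\rho')$. Assume that either $\mu<\mu'$, or $\mu=\mu'$, $\delta<1$ and $\tau>n/2$. Fix $\gamma\in(\rho',1)$, with $\gamma>\delta$ if $\delta<1$. Then there are $\epsilon,\sigma>0$ such that for all $R\ge1$, bumps $\phi_k$ of scale $h=R^{-\rho'}$, and $g_k\in\CL$, we have
$$\sum_k\phi_k\Op(b)g_k=F+E,\qquad
\|F\|_{R,1}+R^\epsilon\|E\|_{L^2}\lesssim\Big(\sum_k\|g_k\|^2_{R,\sigma}\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
We take $\sigma$ large and normalise the right-hand side to be $1$. Let $\varphi$ be a Schwartz function on $\R^d$ whose Fourier transform equals $1$ near the origin, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. Put
$$r_i=2^{-i}\min\{h,R^{-\delta}\},\qquad b_0=b*\varphi_{r_0},\qquad b_i=b*(\varphi_{r_i}-\varphi_{r_{i-1}}),\quad i\ge1,$$
with the convolutions taken in $z$. By \eqref{EQ:H1} and Taylor's formula,
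\begin{gather*}
|(r_0\partial)^\beta b_0|\lesssim\jx^\mu,\qquad
|(r_i\partial)^\beta b_i|\lesssim r_i^\tau\jx^{\mu+\delta\tau}\quad(i\ge1),\\
|b-b*\varphi_r|\lesssim r^\tau\jx^{\mu+\delta\tau}.
\end{gather*}
So the sum to be estimated equals $\sum_iS_i$, where $S_i=\sum_k\phi_k\Op(b_i)g_k$. By \eqref{EQ:w} and Lemma \ref{LEM:local} we have $\|S_i\|_{L^2}\lesssim t_i$, and also $\|S_i\|_{R,1}\lesssim t_i$ if $r_i\ge R^{-\gamma}$, where
\begin{equation}\label{EQ:t}
\begin{aligned}
t_0&=R^\mu(h/r_0)^{n/2}\le R^\mu+R^{\mu-\mu'},\\
t_i&=R^{\mu+\delta\tau}h^{n/2}r_i^{\tau-n/2},\qquad i\ge1 .
\end{aligned}
\end{equation}
Here we used $\mu'\le n(\rho'-\delta)/2$. If $\delta<1$, then $r_0\ge R^{-\gamma}$ and $t_0\le2$, and we put $S_0$ into $F$. If $\delta=1$, then $t_0=R^{\mu-\mu'}$ with $\mu<\mu'$, and we put $S_0$ into $E$.

Let $\tau>n/2$. Then $t_i=R^{\mu-\mu'}(R^\delta r_i)^{\tau-n/2}$ for $i\geq1$, so $\sum_{i\ge1}t_i\lesssim R^{\mu-\mu'}$. If $\mu<\mu'$, all these terms go into $E$. If $\mu=\mu'$, those with $r_i\ge R^{-\gamma}$ go into $F$. The others have total size $O(R^{-(\gamma-\delta)(\tau-n/2)})$ and go into $E$.

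Let $\tau\le n/2$, so that $\mu<\mu'$. Choose $I\ge0$ with $1\le Rr_I<2$. For $1\le i\le I$ we have $t_i\le R^{\mu-\mu'}$, and $I\le\log_2R$, so these terms go into $E$. It remains to treat $c=b-b*\varphi_{r_I}$. By (R3) and \eqref{EQ:w},
$\sum_\xi|u_\xi(x)|^2w_R(\xi)^{-2n}\lesssim R^n$. Therefore the Cauchy--Schwarz inequality gives
$$|\Op(c)g_k(x)|\lesssim R^{\mu-(1-\delta)\tau+n/2}\|g_k\|_{R,\sigma}.$$
The supports of the $\phi_k$ have bounded overlap and measure $O(h^n)$. So the contribution of $c$ has $L^2$-norm $\lesssim R^{\mu-(1-\delta)\tau}(Rh)^{n/2}=R^{\mu-\mu'}$, and it goes into $E$.
\end{proof}

\section{Sufficient conditions for $L^2$-boundedness}\label{SEC:L2}

We begin with symbols that have no regularity in $\xi$. The condition is that of Bernstein's theorem on absolutely convergent Fourier series.

\begin{theorem}[Arbitrary Riesz bases]\label{TH:dini}
Let $\{u_\xi\}$ be any Riesz basis of $L^2(\Omega)$. Let $a=\sum_{k\ge0}a_k$, where
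\begin{equation}\label{EQ:omega}
|\partial_x^\beta a_k(x,\xi)|\le C_\beta\,\omega_k2^{k|\beta|}\quad\text{on }\R^n\times\ind\text{ for all }\beta .
\end{equation}
If $\sum_k2^{kn/2}\omega_k<\infty$, then $\Op(a)$ extends from the linear span of the $u_\xi$ to a bounded operator on $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{LEM:local} with $\Phi(x)=x$, $s=\sigma=0$, $h=1$ and $r=2^{-k}$, with the finitely many bumps $\chi(x-k')^2$, $k'\in\KK_1$, and with $g_{k'}=f$. We get $\|\Op(a_k)f\|_{L^2}\lesssim2^{kn/2}\omega_k\|f\|_{L^2}$.
\end{proof}

If $\sup_\xi\|a(\cdot,\xi)\|_{C^\tau}<\infty$, then extension and a Littlewood--Paley decomposition give \eqref{EQ:omega} with $\omega_k=2^{-k\tau}$. Thus any real $\tau>n/2$ can replace the integer in \cite[Theorem 14.1]{RT16}. Even $\omega_k=2^{-kn/2}(1+k)^{-1-\epsilon}$ is allowed.

We now come to the two theorems for general types, which we prove together.

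\begin{theorem}[Symbols of type $(\rho,\delta)$]\label{TH:suff}
Let $\LL$ be regular and let \eqref{EQ:range} hold. Then $\Op(a)$ extends to a bounded operator on $L^2(\Omega)$ for every $a\in\Sigma^{\mu,\tau}_{\rho,\delta}$.
\end{theorem}

\begin{theorem}[Calder\'on--Vaillancourt theorem]\label{TH:CV}
Let $\LL$ be regular, $0\le\rho\le1$, $0\le\delta<1$ and $\mu\le\min\{0,n(\rho-\delta)/2\}$. Let $\tau>n/2$, and let $N>n/2$ be an integer. Suppose that for $|\alpha|\in\{0,N\}$ there are functions $\Delta^\alpha_{(x)}a$ satisfying \eqref{EQ:diff} and
$$\|\Delta^\alpha_{(x)}a(\cdot,\xi)\|_{L^\infty}\le C\jx^{\mu-\rho|\alpha|},\qquad
\|\Delta^\alpha_{(x)}a(\cdot,\xi)\|_{C^\tau}\le C\jx^{\mu-\rho|\alpha|+\delta\tau}.$$
Then $\Op(a)$ extends to a bounded operator on $L^2(\Omega)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{TH:suff} and \ref{TH:CV}]
Let $A=\Op(a)$. For $p\in\mathbb N_0$, let $P_p$ be the $\LL$-Fourier multiplier by the indicator of $\{2^p\le\jx<2^{p+1}\}$. We claim that for some $\gamma\in(0,1)$ and $\epsilon>0$, and for all $f=P_pf$ and $R=2^p$,
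\begin{equation}\label{EQ:claim}
Af=\sum_i1_{\Omega_i}F_i+E,\qquad\|F_i\|_{R,1}+R^\epsilon\|E\|_{L^2}\lesssim\|f\|_{L^2}.
\end{equation}
Let us first see that this suffices. Let $f$ be a finite combination of the $u_\xi$, and let $F_{ip}$ and $E_p$ correspond to $P_pf$. Then $\sum_p\|E_p\|_{L^2}\lesssim\|f\|_{L^2}$. By \eqref{EQ:w},
$$\|P_{p'}F_{ip}\|_{L^2}\lesssim2^{-(1-\gamma)|p-p'|}\|P_pf\|_{L^2}.$$
Young's inequality on $\ell^2$ and \eqref{EQ:pars} give $\|\sum_pF_{ip}\|_{L^2}\lesssim\|f\|_{L^2}$ for each of the finitely many $i$. So $A$ is bounded.

To prove \eqref{EQ:claim}, note that $\|f\|_{R,\sigma}\lesssim\|f\|_{L^2}$ for $f=P_pf$ and every $\sigma$. In each of the cases below we choose $\rho'$, and then take $\gamma$ and $h=R^{-\rho'}$ as in Lemma \ref{LEM:split}.

\emph{Theorem \ref{TH:suff} with $\rho=0$.} Take $\rho'=0$. Then $Af=\sum_{k\in\KK_1}\chi_k^2Af$, and \eqref{EQ:claim} follows from \eqref{EQ:lift} and Lemma \ref{LEM:split}.

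\emph{Theorem \ref{TH:suff} with $\rho>0$.} Here $\mu<\mu_*(\rho)$, so there is $\rho'\in(0,\rho)$ with $\mu<\mu_*(\rho')$. We use \eqref{EQ:dec} with a large $N$. The operators $U_{\nu/h}$ commute with $1_{\Omega_i}$ and have norm $O(1+|\nu|)$ for $\|\cdot\|_{R,1}$. So the terms with $j=0$ have the form \eqref{EQ:claim}, by \eqref{EQ:lift}, Lemma \ref{LEM:split} and \eqref{EQ:dec2}. For $j\ge1$, condition \eqref{EQ:H2}, Assumption \ref{AS:basic} and \eqref{EQ:w} give, for some $\sigma$,
$$\|T_jg\|_{L^2}\lesssim h^{-N}\sum_\xi\jx^{\kappa-\rho N}|\widehat g(\xi)|
\lesssim R^{\kappa+s_0/2-(\rho-\rho')N}\|g\|_{R,\sigma}.$$
The $\chi_k$ have bounded overlap. By \eqref{EQ:dec2}, the terms with $j\ge1$ therefore have total $L^2$-norm
\begin{equation}\label{EQ:far}
\lesssim R^{\kappa+s_0/2-(\rho-\rho')N}\|f\|_{L^2}.
\end{equation}
For large $N$ they can be put into $E$.

\emph{Theorem \ref{TH:CV}.} Take $\rho'=\min\{\rho,\delta\}$, so that $\mu\le\mu_*(\rho')\le0$. We use \eqref{EQ:dec} with the given $N$. For $j\ge1$ let $\alpha$ be the multi-index with $Q^\alpha=Q_j^N$. By \eqref{EQ:diff},
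$$T_jg=\Op\big(\jx^{\rho'N}\Delta^\alpha_{(x)}a\big)g',\qquad
\widehat{g'}(\xi)=(R/\jx)^{\rho'N}\widehat g(\xi).$$
This symbol satisfies \eqref{EQ:H1}. By \eqref{EQ:w}, $\|g'\|_{R,\sigma}\lesssim\|g\|_{R,\sigma'}$ for some $\sigma'$. So all the terms of \eqref{EQ:dec} are treated like those with $j=0$ in the previous case.
\end{proof}

Symbols which respect the boundary conditions act on the whole Sobolev scale. Some such restriction is necessary, as the symbol $a=x_1$ for the periodic problem shows.

\begin{corollary}[Sobolev spaces]\label{COR:sob}
Let $\LL$ be regular and $\delta<1$. Let $a(x,\xi)=b(\Phi(x),\xi)$, where $|\partial_z^\beta b(z,\xi)|\le C_\beta\jx^{\mu+\delta|\beta|}$ for all $\beta$, and let \eqref{EQ:H2} hold if $\rho>0$. If the order $\mu-\mu_0$ satisfies \eqref{EQ:range} with $\tau=\infty$, then $\Op(a):\HL{s+\mu_0}\to\HL s$ is bounded for every $s\in\R$.
\end{corollary}

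\begin{proof}
We repeat the preceding proof with the single function $b$ in place of \eqref{EQ:lift}, choosing $\rho'$ for the order $\mu-\mu_0$. The numbers \eqref{EQ:t} now have sum $O(R^{\mu_0})$. By Lemma \ref{LEM:local}, the terms $S_i$ with $r_i\ge R^{-\gamma}$ are $O(t_i)$ in every norm $\|\cdot\|_{R,M}$. The other terms and \eqref{EQ:far} are $O(R^{\mu_0-M})$ in $L^2$ if $\tau$ and $N$ are taken large enough. Thus, for every $M$,
$$\|P_{p'}AP_p\|\lesssim2^{\mu_0p}\big(2^{-M|p-p'|}+2^{-Mp}\big).$$
Lemma \ref{LEM:local}, applied to $b$ with $h=1$ and $r=R^{-\delta}$, also gives
$\|P_{p'}AP_p\|\lesssim2^{(\mu+n\delta/2)p-M|p-p'|}$ for every $M$. We use the first bound for $p'\le2p$ and the second for $p'>2p$. This yields $\|P_{p'}AP_p\|\lesssim2^{\mu_0p-M|p-p'|}$ for every $M$, which implies the statement.
\end{proof}

\begin{rem}
For $\tau>n/2$ we did not use (R3), and the immersion property entered only through \eqref{EQ:lift} and \eqref{EQ:count}. For instance, take the Dirichlet or Neumann Laplacian on $(0,1)^n$, with $\Phi_j(x)=\cos\pi x_j$ and $q_j(x,y)=\Phi_j(y)-\Phi_j(x)$. Then (R2) holds by Proposition \ref{PR:ell}, and \eqref{EQ:count} holds because $d=n$. So Theorem \ref{TH:suff} with $\tau>n/2$ remains valid for the symbols $b(\Phi(x),\xi)$ with $b$ satisfying \eqref{EQ:H1}.
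\end{rem}

\section{Counterexamples on the critical line}\label{SEC:counter}

In this section we show that the order of differences and derivatives in Theorem \ref{TH:CV} cannot be reversed. We work on $\Omega=(0,1)^n$ with periodic conditions and with \eqref{EQ:torus}, and we write $e_\xi(x)=e^{2\pi ix\cdot\xi}$ for $\xi\in\ind=\Z^n$.

\begin{theorem}[Orthonormal bases]\label{TH:ce1}
Let $n\ge1$ and $0<\rho\le\delta<1$. There is a regular self-adjoint elliptic pseudo-differential operator $\LL$ on the torus, with an orthonormal basis of eigenfunctions satisfying $1/2\le|u_\xi|\le2$, such that $\Op(a)$ is unbounded on $L^2$ for some $a\in S^{n(\rho-\delta)/2}_{\rho,\delta}(\overline\Omega\times\ind)$.
\end{theorem}

\begin{theorem}[The Laplacian]\label{TH:ce2}
Let $n\ge5$ and $0<\rho<1$. The periodic Laplacian has a Riesz basis of eigenfunctions with $|u_\xi|\asymp|v_\xi|\asymp1$, for which there are $a,a'\in S^0_{\rho,\rho}(\overline\Omega\times\ind)$ with the following properties. The operator $\Op(a)$ is unbounded on $L^2$. The $\LL^*$-symbol $v_\xi^{-1}\Op(a)^*v_\xi$ of its adjoint and the $\LL$-symbol $u_\xi^{-1}\Op(a)\Op(a')u_\xi$ of the composition are unbounded functions.
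\end{theorem}

Thus the hypothesis $\delta<\rho$ in Theorems 10.8 and 10.10 of \cite{RT16} cannot be relaxed to $\delta\le\rho$, $\delta<1$, in contrast with the Euclidean calculus.

Both proofs start from a toroidal symbol which varies $K$ times too fast on a certain set of frequencies. We then spread each of these frequencies over so many eigenfunctions that $\Delta_{(x)}$ does not detect the fast variation. We first describe the common ingredients.

\smallskip
\emph{Blocks.} Suppose that $\Z^n$ is partitioned into finite blocks, and that for each block the $u_\xi$ and the $e_\xi$ indexed by it span the same space. A function on $\Z^n$ which is constant on blocks then defines the same multiplier in both bases. Let $\triangle^\alpha$ denote the usual forward differences in $\xi$. For the basis $e_\xi$, the family \eqref{EQ:torus} gives $\Delta^\alpha_{(x)}=\triangle^\alpha$. So if $c(x,\cdot)$ is constant on blocks for each $x$, then $\Op(c)$ is the toroidal operator with symbol $c$, and \eqref{EQ:diff} becomes
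\begin{equation}\label{EQ:block}
u_\xi(x)\,\Delta^\alpha_{(x)}c(x,\xi)=\sum_\zeta(u_\xi,e_\zeta)_{L^2}\,e_\zeta(x)\,\triangle^\alpha c(x,\zeta).
\end{equation}
Points which are not assigned to a block below form blocks by themselves, with $u_\xi=e_\xi$.

\smallskip
\emph{A one-dimensional symbol.} Let $\varepsilon_k=\pm1$ be the Rudin--Shapiro sequence \cite{Rud}, extended evenly to $\Z$. Splitting an interval $I\subset\Z$ into dyadic intervals gives the well-known bound
\begin{equation}\label{EQ:RS}
\sup_t\Big|\sum_{k\in I}\varepsilon_ke^{ikt}\Big|\le C|I|^{1/2}.
\end{equation}
Fix $\psi\in C_c^\infty((-\frac12,\frac12))$ with $\psi(0)=1$. Following the examples in \cite{Hor}, for integers $1\le D\le B$ we put
$$b_{B,D}(x,\theta)=\sum_{|k|\le B/D}\varepsilon_k\,\psi(\theta/D-k)\,e^{-2\pi ikDx},\qquad x,\theta\in\R .$$
This function vanishes for $|\theta|\ge2B$, and $|\partial_\theta^i\partial_x^jb_{B,D}|\le C_{ij}D^{-i}B^j$. Moreover,
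\begin{equation}\label{EQ:collapse}
b_{B,D}(x,kD)\,e^{2\pi ikDx}=\varepsilon_k\qquad\text{for }|k|\le B/D,
\end{equation}
and there are at least $B/D$ such $k$. We will use that an operator which sends $N$ orthonormal vectors to $\pm f$, for a single $f$, has norm at least $N^{1/2}\|f\|$.

\smallskip
\emph{Stretched copies.} For each $K\in\mathbb N$ we take a large integer $R=R_K$ and put
$$B=\lceil R^\delta\rceil,\qquad D=\lceil R^\rho\rceil,\qquad D'=\lceil R^\rho/K\rceil,\qquad T=8KB+1 .$$
An integer $J$ with $1\le J\le C_K\log R$ will be chosen below. Since $\rho>0$ and $\delta<1$, we may assume that $R^\rho\ge K$, $(J+1)T\le R/2$ and $R_{K+1}\ge100nR_K$. Let
\begin{equation}\label{EQ:g}
g(x,\theta)=b_{B,D'}(x,\theta)+\sum_{j=1}^Jb_{B,D'}\Big(x,\frac{\theta-jT}K\Big).
\end{equation}
The terms have disjoint supports in $|\theta|\le R/2$, and
\begin{equation}\label{EQ:copy}
g(x,jT+K\theta)=g(x,\theta)=b_{B,D'}(x,\theta),\qquad|\theta|\le4B,\ 1\le j\le J .
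\end{equation}
The derivatives $\partial_\theta^i\partial_x^{i'}$ of the first term in \eqref{EQ:g} are $O(K^iR^{-\rho i+\delta i'})$. Those of the other terms are $O(R^{-\rho i+\delta i'})$. The constants do not depend on $K$.

In each proof we define a symbol $a_K$ supported in a shell $|\xi|\asymp R_K$, and a set of \emph{fast} points. They will satisfy, for $|\alpha|\le B$ and $\mu=n(\rho-\delta)/2$,
\begin{equation}\label{EQ:fast}
|\triangle^\alpha\partial_x^\beta a_K(x,\zeta)|\le C_{\alpha\beta}R^{\mu-\rho|\alpha|+\delta|\beta|}
\begin{cases}K^{|\alpha|},&\zeta\text{ fast},\\ 1,&\text{otherwise}.\end{cases}
\end{equation}
We then choose the basis so that, for $|\alpha|\le B$ and all $\xi$,
\begin{equation}\label{EQ:hidden}
|\Delta^\alpha_{(x)}\partial_x^\beta a_K(x,\xi)|\le C_{\alpha\beta}\big(1+2^{-K}K^{|\alpha|}\big)R^{\mu-\rho|\alpha|+\delta|\beta|}.
\end{equation}
This implies that $a=\sum_Ka_K$ belongs to $S^\mu_{\rho,\delta}(\overline\Omega\times\ind)$. Indeed, $\sup_K2^{-K}K^{|\alpha|}<\infty$, and the left-hand sides of \eqref{EQ:hidden} are supported in disjoint shells on which $\jx\asymp R_K$. For fixed $\alpha$, the condition $|\alpha|\le B$ excludes only finitely many $K$, and each of these contributes a bounded function with finite support in $\xi$.

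\begin{proof}[Proof of Theorem \ref{TH:ce1}]
For each $K$ there is a trigonometric polynomial $w(t)=\sum_{j=1}^Jc_je^{2\pi ijt}$ with
$$\sum_j|c_j|^2=1,\qquad|c_j|\le2^{-K-3},\qquad\tfrac12\le|w|\le2 .$$
Indeed, the Fourier coefficients of the unimodular function $e^{i\Lambda\cos2\pi t}$ are uniformly $O(\Lambda^{-1/3})$ by van der Corput's lemma. For large $\Lambda$ we take a long partial sum of its Fourier series, shift the frequencies and normalise. This fixes $J$, depending only on $K$.

Let $\xi^0=(10R,0,\dots,0)$ and
$$a_K(x,\xi^0+\theta)=R^\mu g(x_1,\theta_1)\prod_{i=2}^nb_{B,D}(x_i,\theta_i).$$
We call $\eta=\xi^0+\theta$ fast if $|\theta|_\infty\le3B$. If $\zeta$ is not fast and $|\alpha|\le B$, then the box between $\zeta$ and $\zeta+\alpha$ misses the cube $|\xi-\xi^0|_\infty\le2B$, which carries the contribution of the first term of \eqref{EQ:g}. So \eqref{EQ:fast} holds.

The block of a fast point $\eta=\xi^0+\theta$ consists of $\eta$ and the points
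$$\zeta_j=\xi^0+(jT+K\theta_1,\theta_2,\dots,\theta_n),\qquad1\le j\le J .$$
These blocks are disjoint and lie in $9R\le|\xi|\le11nR$. By \eqref{EQ:copy}, $a_K$ is constant on them. Let $W=\sum_jc_je_{\zeta_j}$, so that $|W(x)|=|w(Tx_1)|$, and define
$$u_\eta=W,\qquad u_{\zeta_j}=e_{\zeta_j}+\overline{c_j}\,(e_\eta-W).$$
These are the images of $e_\eta$ and $e_{\zeta_j}$ under the unitary reflection which exchanges the orthonormal vectors $e_\eta$ and $W$. So we obtain an orthonormal basis. It satisfies $1/2\le|u_\xi|\le2$ and $|(u_\xi,e_\eta)_{L^2}|\le2^{-K}$.

Let $c=\partial_x^\beta a_K$ and $|\alpha|\le B$. By \eqref{EQ:copy}, $\triangle^\alpha c(x,\zeta_j)$ does not depend on $j$. For $\xi$ in the block of $\eta$, formula \eqref{EQ:block} therefore gives
$$\Delta^\alpha_{(x)}c(x,\xi)=\triangle^\alpha c(x,\zeta_1)
+(u_\xi,e_\eta)_{L^2}\frac{e_\eta(x)}{u_\xi(x)}\big(\triangle^\alpha c(x,\eta)-\triangle^\alpha c(x,\zeta_1)\big).$$
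On one-point blocks we have $\Delta^\alpha_{(x)}c=\triangle^\alpha c$. This proves \eqref{EQ:hidden}.

Let $\LL$ be the Fourier multiplier $\lambda(|\xi|)$, where $\lambda$ is a nondecreasing symbol of order one, $\lambda(r)\asymp1+r$, which is constant near $0$ and on each interval $[9R_K,11nR_K]$. The $u_\xi$ are its eigenfunctions, and $\LL$ is regular by Proposition \ref{PR:ell}. By \eqref{EQ:collapse}, the operator $\Op(a)$ sends at least
$$(B/D')(B/D)^{n-1}\ge2^{-n}KR^{n(\delta-\rho)}$$
exponentials to $\pm R^\mu e_{\xi^0}$. So its norm is at least $2^{-n/2}K^{1/2}$ for every $K$.
\end{proof}

The multiplicities are not essential here. Adding to $\LL$ a suitable smoothing self-adjoint operator, diagonal in the basis $u_\xi$, makes the spectrum simple and leaves the symbol classes unchanged.

For the Laplacian we have to form blocks from frequencies on a sphere. We use Haar matrices, in the spirit of Olevskii \cite{Ol}.

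\begin{lemma}\label{LEM:haar}
Let $\Gamma\subset\Z^n$ have $3\cdot4^K$ points, and let $\eta\in\Gamma$. The span of $\{e_\zeta\}_{\zeta\in\Gamma}$ has biorthogonal bases $\{u\}$ and $\{v\}$, with absolute Riesz constants, such that
$$1\le|u|,|v|\le6,\qquad\sum_\zeta|(u,e_\zeta)_{L^2}|\le6,\qquad|(u,e_\eta)_{L^2}|\le2^{-K}.$$
\end{lemma}

\begin{proof}
Let $h_I$ be the $4^K-1$ nonconstant Haar functions on $\{1,\dots,4^K\}$, normalised in $\ell^2$. Label the exponentials from $\Gamma$ as $e_\eta$, $e^I$ and $e_i',e_i''$, $1\le i\le4^K$. The functions
$$w_i=2^{-K}e_\eta+\sum_Ih_I(i)\,e^I$$
are orthonormal, and the moduli of the coefficients of each of them add up to at most $1+\sum_{k\ge1}2^{-k/2}<4$. For $\omega^3=1$ put
$$u_{i,\omega}=\frac{w_i+6\,\omega e_i'+6^{-1}\omega^2e_i''}{\sqrt3},\qquad
v_{i,\omega}=\frac{w_i+6^{-1}\omega e_i'+6\,\omega^2e_i''}{\sqrt3}.$$
These are the images of one orthonormal basis under a positive operator with eigenvalues $1,6,1/6$ and under its inverse. So they are biorthogonal, with absolute Riesz constants. The stated bounds follow from $6-4-1/6>\sqrt3$ and $6+4+1/6<6\sqrt3$.
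\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:ce2}]
Now $\delta=\rho$ and $\mu=0$. Write $M(\xi)=\xi_1^2+\dots+\xi_5^2$ and $\xi''=(\xi_6,\dots,\xi_n)$. Let $\Theta$ be a smooth function of $(M(\xi),\xi'')$, supported in $\{1\le M\le4,\ |\xi''|\le1\}$, and equal to $1$ when $2\le M\le3$ and $\xi''=0$. Put
$$a_K(x,\xi)=e^{-8\pi iBx_1}g(x_1,\xi_1)\,\Theta(\xi/R).$$
We call $\eta\in\Z^n$ fast if $|\eta_1|\le3B$, $R^2/2\le M(\eta)\le5R^2$ and $|\eta''|\le2R$. Since $B\le R/32$, every lattice point within distance $B$ of the $\xi$-support of $b_{B,D'}(x_1,\xi_1)\Theta(\xi/R)$ is fast. So \eqref{EQ:fast} holds.

Let $r_4(N)$ be the number of representations of $N\ge1$ as a sum of four squares. By Jacobi's formula, $r_4(N)$ is eight times the sum of the divisors of $N$ which are not multiples of $4$. Hence $r_4(N)\le8N(1+\log N)$, and $r_4(N)\ge8N$ for odd $N$.

Consider the fast points with given values of $(\eta_1,M(\eta),\eta'')$. Their number is $r_4(M(\eta)-\eta_1^2)\le CR^2\log R$. We call $\zeta\in\Z^n$ a partner of these points if
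$$M(\zeta)=M(\eta),\qquad\zeta''=\eta'',\qquad\zeta_1=jT+K\eta_1\ \text{ for some }1\le j\le J .$$
The integers $M(\eta)-(jT+K\eta_1)^2$ are at least $R^2/4$. As $T$ is odd, at least $[J/2]$ of them are odd. So there are at least $2R^2[J/2]$ partners. Partners are not fast, and different values of $(\eta_1,M(\eta),\eta'')$ have disjoint sets of partners. Take $J=\lceil C'4^K\log R\rceil$ with $C'$ large. We can then form disjoint blocks, one for each fast point, consisting of this point and $3\cdot4^K-1$ of its partners.

Each block lies on a sphere of radius between $R/2$ and $3R$. So the bases from Lemma \ref{LEM:haar} combine into a Riesz basis of eigenfunctions of the Laplacian, and we may rescale it so that $\|u_\xi\|_{L^2}=1$. By \eqref{EQ:copy}, $a_K$ is constant on the blocks. Now \eqref{EQ:block}, \eqref{EQ:fast} and Lemma \ref{LEM:haar} give \eqref{EQ:hidden}. Thus $a=\sum_Ka_K\in S^0_{\rho,\rho}(\overline\Omega\times\ind)$.

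Let $\xi^K=(-4B,R,R,0,\dots,0)$. This point is neither fast nor a partner, so $u_{\xi^K}=v_{\xi^K}=e_{\xi^K}$. Let $N_K\ge K/2$ be the number of integers $k$ with $|k|\le B/D'$. For these $k$, \eqref{EQ:collapse} gives
$$\Op(a)\,e_{(kD',R,R,0,\dots,0)}=\varepsilon_k\,e_{\xi^K}.$$
Hence $\Op(a)$ is unbounded, and $\|\Op(a)^*v_{\xi^K}\|_{L^2}\ge N_K^{1/2}$. Finally, let
$$a'(x,\xi)=\sum_KN_K^{-1/2}\,\Theta(\xi/R_K)\sum_{|k|\le B/D'}\varepsilon_ke^{2\pi i(kD'+4B)x_1}.$$
This symbol is constant on blocks. It belongs to $S^0_{\rho,\rho}(\overline\Omega\times\ind)$ by \eqref{EQ:RS}, Bernstein's inequality, \eqref{EQ:block} and Lemma \ref{LEM:haar}. We have $\Op(a)\Op(a')u_{\xi^K}=N_K^{1/2}u_{\xi^K}$, which completes the proof.
\end{proof}

\section{The sharp range}\label{SEC:sharp}

We can now put the results together.

\begin{theorem}[Sharp range of $L^2$-boundedness]\label{TH:main}
Let $n\ge1$, $0\le\rho,\delta\le1$ and $\mu\in\R$.

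{\rm(i)} Let $\tau>0$. The operator $\Op(a)$ is bounded on $L^2$ for every regular $\LL$ in dimension $n$ and every $a\in\Sigma^{\mu,\tau}_{\rho,\delta}$ if and only if \eqref{EQ:range} holds.

{\rm(ii)} The operator $\Op(a)$ is bounded on $L^2$ for every regular $\LL$ in dimension $n$ with a {\rm WZ}-system of eigenfunctions and every $a\in S^\mu_{\rho,\delta}(\overline\Omega\times\ind)$ if and only if
$$\begin{cases}
\mu\le0,&\text{when }\delta<\rho,\\
\mu\le-n\delta/2,&\text{when }\rho=0\text{ and }\delta<1,\\
\mu<n(\rho-\delta)/2,&\text{in all other cases}.
\end{cases}$$
\end{theorem}

\begin{proof}
The range in (ii) is \eqref{EQ:range} with $\tau=\infty$, or with any $\tau>n/2$. So the sufficiency in both parts is Theorem \ref{TH:suff}.

For the necessity we first record periodic versions of the examples from \cite{Hor,Ching,Rod}, for the Laplacian with the basis $e_\xi$. Let $\rho\le\delta$ and $R=(100n)^K$. Let $B=\lceil R^\delta\rceil$, $D=\lceil R^\rho\rceil$, $\xi^0=(10R,0,\dots,0)$, and
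$$c_K(x,\xi^0+\theta)=R^\mu\prod_{i=1}^nb_{B,D}(x_i,\theta_i).$$
Then $\sum_Kc_K\in S^\mu_{\rho,\delta}$. By \eqref{EQ:collapse} its operator has norm at least $R^\mu(B/D)^{n/2}$ for every $K$, so it is unbounded if $\mu>n(\rho-\delta)/2$. For the parameters $\delta=1$ and $\mu=n(\rho-1)/2$, we consider instead
$$a^\flat=\sum_Ke_{-\xi^0}\,c_K\in S^{n(\rho-1)/2}_{\rho,1}.$$
Its operator sends the exponentials from \eqref{EQ:collapse} to constants. For each $K$ the squares of these constants add up to at least $2^{-n}$. So $\Op(a^\flat)$ is unbounded.

Now suppose that \eqref{EQ:range} fails. If $\mu>0$, we take $a=(1+|\xi|^2)^{\mu/2}$. Otherwise $\mu_*\le\mu\le0$, and there are three cases.

If $\delta=1$ or $\tau\le n/2$, then $n(\rho-1)/2\le\mu_*$ and $n(\rho-1)/2+\tau=\mu_*+\delta\tau$. So $a^\flat$ lies in the class under consideration.

If $\delta<1$, $\tau>n/2$ and $\rho=0$, then $\mu>\mu_*=-n\delta/2$, and we take $\sum_Kc_K$.

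If $\delta<1$, $\tau>n/2$ and $\rho>0$, then $\mu_*=n(\rho-\delta)/2\le0$. Hence $\rho\le\delta$, and we take the operator and the symbol from Theorem \ref{TH:ce1}.
\end{proof}

\begin{rem}
Condition (R2) cannot be omitted from Theorems \ref{TH:suff} and \ref{TH:CV}. Let $\rho\le\delta$ and $0<\delta<1$, and take $u_\xi=e_\xi$, $\lambda_\xi=|\xi|^{1/\delta}$ and $m=1$. Then (R1) and (R3) hold. However, the symbols of order $n(\rho-\delta)/2$ and type $(\rho,\delta)$ are now the toroidal symbols of order $n(\rho/\delta-1)/2$ and type $(\rho/\delta,1)$, and these include the corresponding $a^\flat$.
\end{rem}

We finish by showing that the condition in Theorem \ref{TH:dini} is optimal as well.

\begin{prop}
Let $\omega_k\ge0$ be summable, with $\sum_k2^{kn/2}\omega_k=\infty$. Then for the periodic Laplacian with the basis $e_\xi$ there is a symbol $a=\sum_ka_k$ satisfying \eqref{EQ:omega} such that $\Op(a)$ is unbounded on $L^2$.
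\end{prop}

\begin{proof}
Let $\varepsilon(\xi)=\prod_i\varepsilon_{\xi_i}$, $\Gamma_k=\{0,\dots,2^k-1\}^n$, and
$$a_k(x,\xi)=2^{-kn/2}\omega_k\sum_{\eta\in\Gamma_k}\varepsilon(\xi+\eta)\,e_\eta(x).$$
By \eqref{EQ:RS} and Bernstein's inequality, \eqref{EQ:omega} holds. Let $f=\sum_{|\xi|_\infty<2^K}e_\xi$, so that $\|f\|^2_{L^2}\le2^n\,\#\Gamma_K$. For $\zeta\in\Gamma_K$ we have
\begin{align*}
\varepsilon(\zeta)\,(\Op(a)f,e_\zeta)_{L^2}
&=\sum_k2^{-kn/2}\omega_k\,\#\{\eta\in\Gamma_k:|\zeta-\eta|_\infty<2^K\}\\
&\ge\sum_{k\le K}2^{kn/2}\omega_k .
\end{align*}
So $\|\Op(a)\|\ge2^{-n/2}\sum_{k\le K}2^{kn/2}\omega_k$ for every $K$.
\end{proof}

\end{document}
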